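# Sharp rates of convergence from nearly unstable Hawkes processes to the rough Heston model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to logarithmic factors, the rate of convergence on path space in the Jaisson–Rosenbaum limit theorems. For the power-law kernel of index $\alpha\in(0,1)$, the Wasserstein distance to the rough Heston limit, in the Skorokhod metric, has exponent $\min(\alpha,1-\alpha)$. For light-tailed kernels we improve the logarithmic rate known for the intensity to $T^{-1/2}\log^2T$, and show that the exponent is optimal. The main tool is deterministic: the integrated rough Heston variance is a Lipschitz function of its Dambis–Dubins–Schwarz Brownian motion, if errors are measured along the time axis.

## 1. Setting and results

### 1.1 The model

Fix $\alpha\in(0,1]$, $\theta>0$, $\kappa\in\mathbb R$, $v_0\ge0$ and a probability vector $c\in\mathbb R^d$. Let $\varphi$ be a probability density on $[0,\infty)$, with tail $\bar\varphi(t)=\int_t^\infty\varphi$. We assume one of the following.

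**(HT)** $\alpha<1$, $\varphi(t)\le C(1+t)^{-1-\alpha}$, and $\bar\varphi(t)=K(t)+O(t^{-\alpha-\beta})$ as $t\to\infty$. Here $K(t)=t^{-\alpha}/\Gamma(1-\alpha)$, $0<\beta\le\alpha$ and $\beta\neq1-\alpha$. Put
$$\delta=\min(\beta,1-\alpha),\qquad h_T=T^{-\delta}\log T .$$

**(LT)** $\alpha=1$, and $\varphi$ is Lipschitz, with mean 1 and finite second moment. Put $\delta=1$ and $h_T=T^{-1}\log^2T$.

The normalisations of the tail and of the mean only fix the unit of time. For large $T$ set
$$\varepsilon=\kappa T^{-\alpha},\quad a=1-\varepsilon,\quad \mu=\theta T^{\alpha-1},\quad v=v_0T^{2\alpha-1}.$$
Let $N^1,\dots,N^d$ be counting processes without common jumps, each with intensity $\lambda(t-)$, where
$$\lambda(t)=\mu+av\bar\varphi(t)+a\int_{[0,t]}\varphi(t-s)\,dN(s),\qquad N=\sum_ic_iN^i .$$
With $\Lambda(t)=\int_0^t\lambda$, define
$$X_T(t)=\frac{\Lambda(Tt)}{T^{2\alpha}},\quad M^i_T(t)=\frac{(N^i-\Lambda)(Tt)}{T^{\alpha}},\quad V_T(t)=\frac{\lambda(Tt)}{T^{2\alpha-1}},\quad Z_T=(X_T,M_T).$$

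Let $I^\alpha$ be convolution with $t^{\alpha-1}/\Gamma(\alpha)$, and let $g(t)=\theta t+v_0t^{1-\alpha}/\Gamma(2-\alpha)$. The limit is the weak solution $Z=(X,M)$ of
$$X=I^\alpha[\,g-\kappa X+c\cdot M\,],\qquad\langle M^i,M^j\rangle=\mathbf 1_{i=j}X,\tag{1}$$
where $M$ is a continuous local martingale [1, 3]. For $\alpha>1/2$ we have $X=\int_0^\cdot V$, where
$$V_t=v_0+\int_0^t\frac{(t-s)^{\alpha-1}}{\Gamma(\alpha)}\Big((\theta-\kappa V_s)\,ds+|c|\sqrt{V_s}\,d\mathcal B_s\Big)\tag{2}$$
for a Brownian motion $\mathcal B$. The Hölder norms of $V$ of order less than $\alpha-\frac12$ have all moments [3].

The case $d=1$ is the setting of [12, 13]. The case $d=2$ has the buy/sell structure of [7], and then $(M^1-M^2)/\sqrt2-X/2$ is the rough Heston log-price.

### 1.2 Previous results

The limit theorems are due to Jaisson and Rosenbaum [12, 13]. See El Euch and Rosenbaum [7] for prices, and Horst, Xu and Zhang [10] for rough intensities. The best quantitative results I know are these.

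- **Light tails.** Horst and Xu [9] obtained a logarithmic rate for one-dimensional functionals in the critical case. Coutin, Massat and Réveillac [6] bounded the 2-Wasserstein distance between $V_T$ and $V$ in the uniform norm. Their rate is also logarithmic, and their assumptions on the kernel imply (LT).
- **Heavy tails.** Wang, Cui and Zhu [18] treat a discrete-time analogue with a specific kernel and $\alpha>1/2$. They bound the error in the Fourier–Laplace transform of the terminal log-price by $O(T^{-\alpha}+T^{-(1-\alpha)})$ on bounded frequency windows. I know of no rate on path space.

Besançon, Coutin, Decreusefond and Moyal [4] obtain functional rates by writing a process as a Lipschitz functional of Poisson noise and transporting a Poisson-to-Brownian rate. Their applications, including stable Hawkes processes, have Gaussian driving terms with deterministic limiting clocks. We carry this idea to the nearly unstable regime, where the clock stays random.

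Equation (2) is a poor starting point for this, because pathwise uniqueness fails for it in the rough case (Huber [11], Neuman [17]). We use the time-changed form of (1) instead.

### 1.3 New results

Let $\mathcal F$ be the set of continuous $f:[0,\infty)\to\mathbb R$ with $f(0)=0$ and at most linear growth.

**Theorem 1 (Lipschitz solution map).** For every $f\in\mathcal F$, the equation $x=I^\alpha[g+f(x)]$ has exactly one continuous solution $x_f\ge0$, and it is strictly increasing. If $|f-\tilde f|\le\rho$ on $[0,x_f(S)\vee x_{\tilde f}(S)]$, then
$$x_f(t-\rho/\theta)\le x_{\tilde f}(t)\qquad(\rho/\theta\le t\le S),$$
and the same holds with $f$ and $\tilde f$ exchanged.

For $\alpha=1$, uniqueness results of this kind are due to Caballero, Pérez Garmendia and Uribe Bravo [5] and to McCrickerd [16]. Abi Jaber, Attal and Søjmark [2] study weak solutions of the Volterra version, and note that the approach of [16] is not adapted to it.

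Fix $S>0$. Below, $T$ is large and $\lesssim$ hides constants independent of $T$.

**Theorem 2 (strong approximation).** There is a coupling of $Z_T$ and $Z$ such that, for every $D>0$, with probability at least $1-T^{-D}$, the time change $\sigma=X_T^{-1}\circ X$ satisfies
$$\sup_{t\le S}|\sigma(t)-t|\lesssim h_T,\qquad\sup_{t\le S}|M_T(\sigma(t))-M(t)|\lesssim T^{-\alpha}\log T .$$

Let $\chi(t)=\min(1,S+1-t)$, and let $d_J(y,z)$ be the Skorokhod $J_1$ distance between $\chi y$ and $\chi z$ on $[0,S+1]$. This is the usual cutoff used to metrise $D[0,\infty)$. Write $\mathcal W^J_p$ for the $p$-Wasserstein distance built on $d_J$, and $\mathcal W_p^\infty$ for the one built on the uniform norm on $[0,S]$.

**Theorem 3 (upper bounds).** Let $1\le p<\infty$.

(a) $\mathcal W_p^J(Z_T,Z)\lesssim h_T$.

(b) If $\alpha>1/2$ and $\varphi$ is Lipschitz, then $\mathcal W^\infty_p(X_T,X)\lesssim h_T\log T$, $\mathcal W^\infty_p(M_T,M)\lesssim h_T^{1/2}\log T$, and
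$$\mathcal W_p^\infty(V_T,V)\lesssim\begin{cases}T^{-1/2}\log^2T&\text{under (LT)},\\ T^{-\delta(\alpha-1/2)+o(1)}&\text{under (HT)}.\end{cases}$$

**Theorem 4 (lower bounds).**

(a) $\mathcal W_1^J(Z_T,Z)\gtrsim T^{-\alpha}$.

(b) Assume (HT), $\delta<\alpha$, $\theta\ne\kappa v_0$, and $\int_0^t(\bar\varphi-K)\sim c_*t^{1-\alpha-\delta}$ as $t\to\infty$, with $c_*\ne0$. Then $\mathcal W^\infty_1(X_T,X)\gtrsim T^{-\delta}$, and $\mathcal W^J_p(Z_T,Z)\gtrsim T^{-\delta}$ for $p>1$.

(c) Under (LT), if $\varphi(0)\neq1$, then $\mathcal W_2^\infty(V_T,V)\gtrsim T^{-1/2}$.

**Example.** Take the power-law kernel $\bar\varphi(t)=K(t+t_0)$ with $K(t_0)=1$, and $\theta\ne\kappa v_0$. For $\alpha\neq\frac12$ we may take $\beta=\alpha$. For $\alpha>\frac12$ we have $c_*=-\int_0^{t_0}K\neq0$. Hence, for $p>1$,
$$T^{-\min(\alpha,1-\alpha)}\lesssim\mathcal W^J_p(Z_T,Z)\lesssim T^{-\min(\alpha,1-\alpha)}\log T .$$
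For $\alpha=\frac12$ every $\beta<\frac12$ is allowed, so the distance is $T^{-1/2+o(1)}$.

I do not claim optimality of the uniform-norm rate for $M_T$, nor of the rate for $V_T$ under (HT).

## 2. The solution map

The following comparison, in the spirit of the sliding method for elliptic equations, needs no regularity of $F$.

**Lemma 5.** Let $q\ge0$ be integrable and let $F\ge0$ be nondecreasing on $[0,\infty)$. Let $x,y\ge0$ be continuous on $[0,S]$, with
$$x\le G+q*F(x)+\rho_1,\qquad y\ge G+q*F(y)-\rho_2 .$$
If $G(t)-G(t-h)>\rho_1+\rho_2$ on $[h,S]$, then $x(t-h)<y(t)$ on $[h,S]$.

*Proof.* Otherwise let $t$ be the first point of $[h,S]$ with $x(t-h)\ge y(t)$. Then $F(y(t-s))\ge F(x(t-h-s))$ for $0<s\le t-h$. Since $F\ge0$, this gives $q*F(y)(t)\ge q*F(x)(t-h)$. Hence
$$y(t)-x(t-h)\ge G(t)-G(t-h)-\rho_1-\rho_2>0,$$
a contradiction. ∎

Let $q_n$ be the Mittag-Leffler probability density, with Laplace transform $n/(n+z^\alpha)$. Its distribution function $Q_n$ tends to 1 on $(0,\infty)$ as $n\to\infty$. For locally bounded $y,u$, the resolvent identity gives
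$$y=I^\alpha u\iff y=q_n*(y+u/n).\tag{3}$$
Since $g(t)-\theta t$ is nonnegative and nondecreasing,
$$q_n*g(t)-q_n*g(t-h)\ge\theta\int_0^hQ_n\qquad(t\ge h).\tag{4}$$

*Proof of Theorem 1.* Let $x,\tilde x$ be solutions for $f,\tilde f$. Let $h>\rho/\theta$, and choose $\eta>0$ with $\rho+2\eta<\theta h$. Choose a Lipschitz $f_0$ with $f_0(0)=0$ and $|f-f_0|\le\eta$ on the ranges of $x$ and $\tilde x$ over $[0,S]$.

For large $n$, the function $F(u)=u+f_0(u)/n$ is nonnegative and nondecreasing. By (3), $x$ and $\tilde x$ solve $y=q_n*g/n+q_n*F(y)$ up to errors $\eta/n$ and $(\rho+\eta)/n$. By (4), Lemma 5 applies for large $n$, so $x(t-h)<\tilde x(t)$, and symmetrically.

With $\rho=0$ this gives strict monotonicity and uniqueness. Letting $h\downarrow\rho/\theta$ gives the estimate.

For existence, suppose first that $f$ is Lipschitz, and take $n\ge\operatorname{Lip}f$. The map $y\mapsto q_n*(y+(g+f(y))/n)$ preserves nonnegative continuous functions and is a contraction in an exponentially weighted uniform norm. Its fixed point is a solution.

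In general, approximate $f$ locally uniformly by Lipschitz elements of $\mathcal F$ with a common growth bound. The solutions are locally bounded by the fractional Gronwall inequality, hence uniformly $\alpha$-Hölder on compact sets. Any subsequential limit is a solution. ∎

The same compactness argument shows that $f\mapsto x_f$ is continuous on sets with a common growth bound, so it is Borel. By Knight's theorem, a weak solution of (1) has $M=W\circ X$ for a $d$-dimensional Brownian motion $W$, possibly on an enlarged space. Consequently, for any Brownian motion $W$, the pair
$$X=x_f,\quad M=W\circ X,\qquad\text{where } f(u)=-\kappa u+c\cdot W(u),\tag{5}$$
has the law of $Z$.

Gronwall's inequality also gives
$$X(S)\le C+C\sup_{u\le X(S)}|W(u)|\le C+\tfrac12X(S)+\sup_{u\ge0}\big(C|W(u)|-\tfrac u2\big).$$
Thus $\sup_{t\le S}|Z(t)|$ has an exponential moment, for every $S$.

## 3. The coupling and a priori bounds

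Put $L=\log T$, $\tau=\lceil(S+3)T\rceil$ and $\tilde N=N-\Lambda$. A bound holds *with overwhelming probability* (w.o.p.) if, for each $D$, it holds outside an event of probability $T^{-D}$, with constants depending on $D$. Hats denote Laplace transforms. Under either hypothesis, $1-\hat\varphi(z)\sim z^\alpha$ as $z\to0$ in $\operatorname{Re}z\ge0$.

Integrating the intensity gives
$$\Lambda=b+a\varphi*N,\qquad b(t)=\mu t+av\int_0^t\bar\varphi,\qquad b(\tau)\lesssim T^\alpha.\tag{6}$$

**Exponential moments.** For bounded measurable $u\ge0$,
$$\mathbb E\exp\Big(\big[u-a\varphi*(e^u-1)\big]*dN(t)\Big)\le\exp\big((e^u-1)*b'(t)\big).\tag{7}$$
Indeed, $\exp\big(u*dN(t)-\sum_i(e^{c_iu}-1)*\lambda(t)\big)$ is the terminal value of an exponential supermartingale. Now use $\sum_i(e^{c_iu}-1)\le e^u-1$ and $\lambda=b'+a\varphi*dN$.

Choose a constant $\gamma>0$ with $a\hat\varphi(\gamma/T)\le1-T^{-\alpha}$, and take $u(t)=\frac12T^{-\alpha}e^{\gamma(t-\tau)/T}$. Since $e^u-1\le u+u^2$, on $[0,\tau]$ we have
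$$u-a\varphi*(e^u-1)\ge\tfrac12T^{-\alpha}u\gtrsim T^{-2\alpha}.$$
By (6) and (7), $T^{-2\alpha}(N(\tau)+\Lambda(\tau))$ has an exponential moment bounded uniformly in $T$. By the Burkholder–Rosenthal inequality, $\sup_{t\le S+3}|Z_T(t)|$ is then bounded in every $L^p$.

**The coupling.** By the random time change theorem, $N^i=P_i(\Lambda)$ for independent unit Poisson processes $P_i$. As in Kurtz [15], we couple these with Brownian motions. The Komlós–Major–Tusnády theorem [14] provides independent Brownian motions $B_i$ such that, for $n\ge2$ and $y>0$,
$$\mathbb P\Big(\sup_{u\le n}|P_i(u)-u-B_i(u)|>C\log n+y\Big)\le Ce^{-y/C}.$$
Define $Z$ by (5), with $W_i(u)=T^{-\alpha}B_i(T^{2\alpha}u)$. This coupling does not respect filtrations. That causes no difficulty, because every comparison between the two processes below is pathwise.

Put $P=\sum c_iP_i$, $B=\sum c_iB_i$ and $x(t)=T^{2\alpha}X(t/T)$. Then
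$$x=I^\alpha[\,b_0-\varepsilon x+B(x)\,],\qquad b_0(t)=\mu t+vt^{1-\alpha}/\Gamma(2-\alpha).\tag{8}$$
The following hold w.o.p., for all $u,u'\le T^3$:
$$\begin{gathered}N(\tau)+\Lambda(\tau)+x(\tau)\lesssim T^{2\alpha}L,\qquad|P_i(u)-u-B_i(u)|\lesssim L,\\|B_i(u)-B_i(u')|\lesssim\sqrt{L|u-u'|}+L .\end{gathered}\tag{9}$$
The last bound follows from Gaussian tails and a union bound. Since $|\varepsilon|\lesssim T^{-\alpha}$, these imply
$$|aP(u)-au-B(u)|\lesssim L\qquad\text{for }u\le\Lambda(\tau)\vee x(\tau).\tag{10}$$

Now $M^i_T(\sigma(t))-M^i(t)=T^{-\alpha}(P_i(u)-u-B_i(u))$ with $u=x(Tt)$. So the second bound of Theorem 2 follows from (9). It remains to prove that w.o.p.
$$|\Lambda^{-1}(x(t))-t|\lesssim Th_T\qquad\text{for }t\le(S+2)T.\tag{11}$$

We will also use a standard concentration bound.

**Lemma 6.** Let $k$ be deterministic and vanish on $(-\infty,0)$. Suppose that on $[0,\tau]$ we have $|k|\lesssim1$ and $\operatorname{Lip}k\lesssim T$. Then w.o.p., for all $s,t\in[0,\tau]$,
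$$|k*d\tilde N(t)-k*d\tilde N(s)|\lesssim\Big(L\int_0^\tau\big(k(t-u)-k(s-u)\big)^2\lambda(u)\,du\Big)^{1/2}+L .$$

*Proof.* By (9), $\lambda\lesssim T^3$ on $[0,\tau]$. For fixed $s,t$, apply the Bernstein–Freedman inequality for martingales with bounded jumps, with a union bound over $O(L)$ dyadic values of the bracket. Then take a union bound over a grid of mesh $T^{-10}$. Between grid points $\Lambda$ increases by at most 1, so $N$ increases by $O(L)$, by (9). Both sides therefore change by $O(L)$. ∎

## 4. Proof of Theorem 2 for heavy tails

Let $\psi=\sum_{j\ge1}a^j\varphi^{*j}$ and $U=\delta_0+\psi(t)\,dt$. We need a bound of strong-renewal type that is uniform in $T$.

**Lemma 7.** For $t\le\tau$, $U([0,t])\lesssim(1+t)^\alpha$ and $\psi(t)\lesssim(1+t)^{\alpha-1}$.

*Proof.* Take $z=\gamma/(1+t)$ with $\gamma$ a large constant. Then $1-a\hat\varphi(z)\ge1-\hat\varphi(z)-|\varepsilon|\gtrsim(1+t)^{-\alpha}$. The first bound follows from $U([0,t])\le e^{zt}/(1-a\hat\varphi(z))$.

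Since $\psi=a\varphi*U$, we have $\psi\lesssim1$ on $[0,1]$, and $J=\sup_{t\le\tau}(1+t)^{1-\alpha}\psi(t)$ is finite. Use the identity $t\psi=a\,(t\varphi)*U*U$.

For $t\ge1$, the measure $U*U$ has mass $\lesssim t^{2\alpha}$ on $[0,t]$, and density $2\psi+\psi*\psi\lesssim Jt^{2\alpha-1}$ on $[t/2,t]$. Also $s\varphi(s)\lesssim s^{-\alpha}$. Splitting the convolution at $s=\eta t$, with $\eta<1/2$, gives
$$t\psi(t)\lesssim Jt^{2\alpha-1}(\eta t)^{1-\alpha}+(\eta t)^{-\alpha}t^{2\alpha}.$$
Hence $J\le C(J\eta^{1-\alpha}+\eta^{-\alpha})$. Taking $\eta$ small gives $J\lesssim1$. ∎

**Lemma 8.** Let $w(t)=(1+t)^{-\alpha-\beta}$. Then w.o.p. $\sup_{t\le\tau}w*dN(t)\lesssim T^{\alpha-\delta}L$.

*Proof.* Let $k(t)=(1+t)^{-\delta}$, and note that $2\delta<1$. Splitting convolutions at $t/2$ and using Lemma 7, we get on $[0,\tau]$
$$U*w\le C_1k,\qquad\psi*k^2\lesssim(1+t)^{\alpha-2\delta}\lesssim T^{\alpha-\delta}k .$$
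Put $\eta=\eta_0T^{\delta-\alpha}$ and $u=\eta\,U*w+4C_1^2\eta^2\,\psi*k^2$. For a small constant $\eta_0$ we have $u\le2C_1\eta k\le1$. Therefore
$$u-a\varphi*u=\eta w+4C_1^2\eta^2a\,\varphi*k^2\ge\eta w+a\varphi*u^2,$$
and so $u-a\varphi*(e^u-1)\ge\eta w$.

On $[0,\tau]$ we have $b'(t)\lesssim T^{2\alpha-1}(1+t)^{-\alpha}$. Since $\delta\le1-\alpha$,
$$(e^u-1)*b'\lesssim\eta\,T^{2\alpha-1}T^{1-\alpha-\delta}\lesssim1 .$$
By (7), $\mathbb E\exp(\eta\,w*dN(t))\lesssim1$. Take a union bound over integers $t\le\tau$, and use $w*dN(t)\lesssim w*dN(\lceil t\rceil)$. ∎

We now show that $x$ and $\Lambda$ almost solve the same monotone equation. Put $q=q_1$, $G=q*b_0$ and $F=aP$. By (3) and (8), $x=q*(b_0+ax+B(x))$. So (10) gives, on $[0,\tau]$,
$$x=G+q*F(x)+O(L).$$

The tail of $q$ is $\bar q(t)=E_\alpha(-t^\alpha)=K(t)+O(t^{-2\alpha})$. Hence $|\bar q-\bar\varphi|\lesssim w$. By (6),
$$\Lambda=G+q*F(\Lambda)+R,\qquad R=(b-b_0)+\bar q*b_0'+a(\bar q-\bar\varphi)*dN.\tag{12}$$
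The two deterministic terms of $R$ satisfy
$$|b-b_0|\le v\int_0^\tau|a\bar\varphi-K|\lesssim T^{\alpha-\delta},$$
$$\bar q*b_0'(t)\lesssim\mu T^{1-\alpha}+v(1+t)^{1-2\alpha}\lesssim1+T^{2\alpha-1}\lesssim T^{\alpha-\delta}.$$
With Lemma 8, this gives $|R|\lesssim T^{\alpha-\delta}L$ w.o.p.

As in (4), $G(t)-G(t-h)\ge\mu\int_0^hQ_1\ge\mu h/2$ for large $h$. So Lemma 5 applies in both directions with $h=CT^{1-\delta}L$, for $C$ large. It gives $\Lambda(t-h)<x(t)$ and $x(t-h)<\Lambda(t)$ on $[h,\tau]$. This proves (11). ∎

## 5. Proof of Theorem 2 for light tails

Here the residual in (12) is typically of order $\sqrt T$, which is too large. We exploit its oscillation instead.

Put $\varphi_2(t)=\int_t^\infty\bar\varphi$. By (6),
$$Y(t):=av+\theta t-\varepsilon\Lambda(t)+a\tilde N(t)=av\varphi_2(t)+a\bar\varphi*dN(t)\ge0.\tag{13}$$
Set $Y=av$ for $t<0$, $\tilde Y=Y-av$, and $\zeta=\sum_{j\ge1}\varphi^{*j}-1$ on $[0,\infty)$.

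Substituting $aN=\Lambda+\tilde Y-\theta t$ in (6) gives $\Lambda=(\theta+av)\int_0^t\bar\varphi+\varphi*(\Lambda+\tilde Y)$. Solving this renewal equation,
$$\Lambda(t)=\int_0^tY+r(t),\qquad r=\theta t+\zeta*\tilde Y,\qquad\lambda-Y=\theta+\zeta*dY.\tag{14}$$

**Step 0: the kernel $\zeta$.** A direct computation gives
$$1+\hat\zeta=\frac{1+\hat\varphi_2-\hat{\bar\varphi}}{1+\hat{\bar\varphi}-\hat\varphi}.$$
The denominator equals $(1+z)(1-\hat\varphi(z))/z$, and has no zero in $\operatorname{Re}z\ge0$. Moreover $\bar\varphi-\varphi\in L^1((1+t)dt)$. By Gelfand's weighted Paley–Wiener theorem [8, Ch. 4], the reciprocal of the denominator is $1+\hat\omega$ with $\omega\in L^1((1+t)dt)$.

The function $\omega=(\varphi-\bar\varphi)*(\delta_0+\omega)$ is bounded. Thus
$$\zeta=\zeta_1+(\delta_0+\omega)*\varphi_2,\qquad\zeta_1\in L^\infty\cap L^1((1+t)dt).\tag{15}$$
The function $\varphi_2$ is integrable and $O((1+t)^{-1})$, hence so is the second term of (15). Therefore $\zeta\in L^1\cap L^\infty$ and $\int(1+t)\zeta^2<\infty$. Finally, $\zeta=\varphi-\bar\varphi+\varphi*\zeta$ is Lipschitz.

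From now on we work on the event where (9) holds and Lemma 6 holds for $k=\zeta$.

**Step 1: modulus of $Y$.** Put $m(t,\ell)=\sqrt{L\ell Y(t)}+L\ell$. We claim that for $s,t\le\tau$ and $\ell=1+|t-s|$,
$$|Y(t)-Y(s)|\lesssim m(t,\ell).\tag{16}$$

We may assume $s,t\ge0$. Let $\Delta$ denote increments over the interval between $s$ and $t$, and let $Y^*$ be the supremum of $Y$ there. By (9), $\operatorname{osc}\tilde N\lesssim\sqrt{L\Delta\Lambda}+L$, so $\Delta\Lambda\lesssim\Delta N+L$. Also $|\varepsilon|\Delta\Lambda\lesssim\sqrt{L\Delta\Lambda}$.

By (13), $Y(u)\ge a\bar\varphi(1)(N(u)-N(u-1))$, and $\bar\varphi(1)>0$. Hence $\Delta N\lesssim\ell Y^*$. Altogether, $\operatorname{osc}Y\lesssim L\ell+\sqrt{L\ell Y^*}$. Since $Y^*\le Y(t)+\operatorname{osc}Y$, (16) follows. In particular,
$$Y(s)\lesssim Y(t)+L\ell,\qquad\sup_{[0,\tau]}Y\lesssim TL.\tag{17}$$

**Step 2: $r$ also satisfies (16) on $[0,\tau]$.** By (17), $m(t-z,\ell)\lesssim(1+z)\,m(t,\ell)$ for $z\ge0$. So convolution with a measure having a finite first moment preserves a bound of the form (16). By (15), it suffices to treat
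$$\varphi_2*\tilde Y=\int_0^\infty\bar\varphi(z)J_z\,dz,\qquad J_z(t)=\int_{t-z}^t\tilde Y .$$
We have
$$J_z(t)-J_z(s)=\int_0^z\big(Y(t-y)-Y(s-y)\big)dy=\int_s^t\big(Y(y)-Y(y-z)\big)dy .$$
If $z\le\ell$, the first integral is $O(z\,m(t,\ell))$ by (16). If $z>\ell$, the second is $O(\ell\,m(t,z))$, and $\ell\,m(t,z)\le z\,m(t,\ell)$. Since $\int z\bar\varphi(z)\,dz<\infty$, the claim follows.

**Step 3: the intensity.** We claim that on $[0,\tau]$,
$$\lambda\lesssim TL,\qquad|\lambda-Y|\lesssim\sqrt{L(Y+L)}.\tag{18}$$
By (14) and Lemma 6,
$$|\lambda-Y|\lesssim L+T^{-1}\sup\lambda+\sqrt{L\,\zeta^2*\lambda}.$$
Taking suprema and using (17) gives the first bound.

Let $J=\sup\lambda/(Y+L)$. By (17) and Step 0, $\zeta^2*\lambda\lesssim J(Y+L)$. Hence $|\lambda-Y|\lesssim L+\sqrt{LJ(Y+L)}$. This gives $J\lesssim1+\sqrt J$, so $J\lesssim1$, and the second bound follows.

**Step 4: a Young-type estimate.** Let $\rho\ge L^2$ and $A=Y+\rho$. Let $H$ be either $1/A$ or $\rho/A^2$. We claim that, with $C_0$ independent of $\rho$,
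$$\Big|\int_s^tH\,dr\Big|\le C_0+C_0L^2\int_s^t\frac{du}{A(u)}\qquad(0\le s\le t\le\tau).\tag{19}$$

Cut $[s,t]$ into successive blocks. A block starting at $u$ has length $\ell=\eta A_0/L\ge1$, where $A_0=A(u)$; the last block may be shorter. For a small constant $\eta$, (16) gives $A_0/2\le A\le2A_0$ on the block. On a subinterval of length $y$, Steps 1–3 give
$$\operatorname{osc}r\lesssim\sqrt{L(1+y)A_0},\quad\operatorname{osc}H\lesssim A_0^{-2}\sqrt{L(1+y)A_0},\quad|r'|\lesssim\sqrt{LA_0}.$$

Consider left-point Riemann sums along dyadic partitions of the block, stopping at the first mesh that is at most 1.

- The coarsest sum is $O(1)$.
- Refining from mesh $y>1$ changes the sum by $O((\ell/y)\cdot Ly/A_0)=O(L\ell/A_0)$. There are $O(L)$ refinements.
- The last sum differs from the integral by $O(L\ell/A_0)$, by the bound on $r'$.

So a block contributes $O(1+L^2\ell/A_0)$. Every block except the last has $1\lesssim L\ell/A_0$. Summing proves (19).

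**Step 5: comparing the clocks.** By (8), $x$ is $C^1$ and $0\le x'=v+\theta t-\varepsilon x+B(x)$. This forces $x(t)\to\infty$. So $s(t)=x^{-1}(\Lambda(t))$ is well defined, continuous and increasing, and $d\Lambda=x'(s)\,ds$. Put $e(t)=s(t)-t$. By (10) and (13),
$$x'(s(t))=Y(t)+\theta e(t)+O(L)\qquad(t\le\tau).\tag{20}$$
Take $\rho=(1+6C_0)L^2$ and $h=4\rho/\theta$. We show that $|e|<2h$ on $[0,\tau]$. Note that $e(0)=0$.

Suppose $e(t)=2h$, and let $u<t$ be the last earlier time with $e(u)=h$. On $[u,t]$, (20) gives $x'(s)\ge A$. By (14) and (19),
$$s(t)-s(u)\le\int_u^t\frac{Y\,dy+dr}{A}\le t-u+C_0-(\rho-C_0L^2)\int_u^t\frac{dy}A .$$
Thus $h\le C_0$, which is false for large $T$.

Suppose $e(t)=-2h$, and let $u<t$ be the last earlier time with $e(u)=-h$. On $[u,t]$, (20) gives $0\le x'(s)\le Y-3\rho=A-4\rho$. Put $H=1/A+2\rho/A^2$. Then $Hx'(s)\le1$, and
$$HY=\Big(1-\frac\rho A\Big)\Big(1+\frac{2\rho}A\Big)\ge1+\frac\rho{2A}.$$
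Therefore
$$s(t)-s(u)\ge\int_u^tH\,d\Lambda\ge t-u-3C_0+\Big(\frac\rho2-3C_0L^2\Big)\int_u^t\frac{dy}A .$$
Thus $h\le3C_0$, again false.

Hence $|s(t)-t|\lesssim L^2$ on $[0,\tau]$. Inverting $s$ gives (11). ∎

## 6. Proof of Theorem 3

All the suprema involved have moments growing at most polynomially in $T$. By Cauchy–Schwarz, the exceptional events are negligible once $D$ is large. So we work on the good event.

**(a)** By (11), $|\sigma(t)-t|\le\eta:=Ch_T$ on $[0,S+2]$. On $[S+1-2\eta,S+1]$, replace $\sigma$ by the linear interpolation that fixes $S+1$. On this interval both $\chi$ and $\chi\circ\sigma$ are at most $3\eta$. Since $X_T\circ\sigma=X$ before this interval, Theorem 2 gives
$$d_J(Z_T,Z)\lesssim h_T\Big(1+\sup_{[0,S+1]}|Z|+\sup_{[0,S+1]}|Z_T|\Big).$$
The suprema are bounded in $L^p$, which proves (a).

**(b)** We first bound $\lambda$ under (HT). Since $U*(\varepsilon+a\bar\varphi)=1$,
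$$\lambda(t)=v+(\mu-\varepsilon v)\,U([0,t])+\psi*d\tilde N(t).$$
On the line $z=\gamma/T+i\xi$, with $\gamma$ a large constant, we have $|1-a\hat\varphi(z)|\gtrsim\min(1,|z|)^\alpha$. As $\varphi\in L^2$ and $\alpha>\frac12$, Plancherel's theorem gives
$$\int_0^\tau\big(\psi(u)-\psi(u-y)\big)^2du\lesssim\int_{\mathbb R}\frac{|\hat\varphi(z)|^2\min(1,|z|y)^2}{\min(1,|z|)^{2\alpha}}\,d\xi\lesssim(1+y)^{2\alpha-1}.$$
By Lemma 7 and $\psi=a\varphi*U$, Lemma 6 applies to $\psi$. With $\ell=1+|t-s|$, we obtain w.o.p.
$$|\lambda(t)-\lambda(s)|\lesssim T^{\alpha-1}\ell^\alpha+\big(L\,\ell^{2\alpha-1}\sup\lambda\big)^{1/2}+L .$$
Taking $s=0$ gives $\sup_{[0,\tau]}\lambda\lesssim T^{2\alpha-1}L$. It follows that
$$|V_T(t)-V_T(s)|\lesssim L\,(|t-s|+1/T)^{\alpha-1/2}.\tag{21}$$

Under (LT), the same bound on $\sup\lambda$ is (18). In both cases, (11) and (9) now give, on $[0,S+2]$,
$$|X_T-X|\lesssim Lh_T,\qquad|M_T-M|\lesssim Lh_T^{1/2}.\tag{22}$$

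*The intensity under (LT).* Put $t'=\Lambda^{-1}(x(t))$, so $|t'-t|\lesssim L^2$. By (20), $x'(t)=Y(t')+O(L^2)$. By (16)–(18),
$$|\lambda(t)-x'(t)|\le|\lambda(t)-Y(t)|+|Y(t)-Y(t')|+O(L^2)\lesssim\sqrt T\,L^2 .$$
Dividing by $T$ gives the claim.

*The intensity under (HT).* Put $\Delta=\Lambda-x$. By (3), (8) and (12),
$$\Delta-R=I^\alpha u,\qquad u=R-\varepsilon\Delta+a\tilde N-B(x).$$
By (22), $|u|\lesssim T^{\alpha-\delta/2}L^2$. For $\ell=T^{1-\delta}$, it follows that
$$\frac{|\Delta(t+\ell)-\Delta(t)|}{\ell\,T^{2\alpha-1}}\lesssim\frac{\ell^\alpha\sup|u|+\sup|R|}{\ell\,T^{2\alpha-1}}\lesssim T^{-\delta(\alpha-1/2)}L^2 .$$
The left side is the absolute value of the average of $V_T-V$ over a window of length $T^{-\delta}$. By (21) and the Hölder regularity of $V$, the largest oscillation of either process over such windows is at most $T^{-\delta(\alpha-1/2)+o(1)}$ in $L^p$. This proves the claim. ∎

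## 7. Proof of Theorem 4

**(a)** With probability at least $1-e^{-\mu ST}\to1$, the process $M_T^1$ has a jump of size $T^{-\alpha}$ in $[0,S]$. Since $Z$ is continuous, $d_J(Z_T,Z)\ge T^{-\alpha}/2$ on that event, under any coupling.

**(b)** Put $y_T(t)=\mathbb EX_T(t)-v_0t$, $y(t)=\mathbb EX(t)-v_0t$ and $K_T(t)=aT^\alpha\bar\varphi(Tt)$. Take expectations in (6) and integrate. Take expectations in (1) and convolve with $K$. This gives
$$(\kappa+K_T)*y_T=\tfrac12(\theta-\kappa v_0)t^2=(\kappa+K)*y .$$
Hence $(\kappa+K_T)*(y-y_T)=(K_T-K)*y$. The $K_T$ are bounded in $L^1[0,S]$, so integrating over $[0,S]$ gives
$$\|y-y_T\|_{L^1[0,S]}\gtrsim\Big|\int_0^S\mathcal E_T(S-t)\,y(t)\,dt\Big|,$$
where
$$\mathcal E_T(t)=\int_0^t(K_T-K)=T^{\alpha-1}\int_0^{Tt}(\bar\varphi-K)+O(T^{-\alpha}).$$

By assumption, $T^\delta\mathcal E_T(t)\to c_*t^{1-\alpha-\delta}$ boundedly on $(0,S]$. The function $y$ is the convolution of $(\theta-\kappa v_0)t$ with the positive kernel $t^{\alpha-1}E_{\alpha,\alpha}(-\kappa t^\alpha)$, so it has a strict constant sign on $(0,S]$. Thus $\|y-y_T\|_{L^1[0,S]}\gtrsim T^{-\delta}$. This proves the bound for $\mathcal W_1^\infty$.

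Since $\chi X$ has total variation at most $2X(S+1)$, under any coupling
$$\int_0^S|X_T-X|\lesssim d_J(Z_T,Z)\,\big(1+X(S+1)\big).$$
Hölder's inequality gives the bound for $\mathcal W^J_p$.

**(c)** Put $\psi_1=(1+\zeta)\mathbf 1_{[0,\infty)}$ and $k_y=\psi_1-\psi_1(\cdot-y)\in L^1\cap L^2$. Fix $t=S/2$. By (14),
$$\lambda(Tt+y)-\lambda(Tt)=k_y*dY(Tt+y),\qquad dY=(\theta-\varepsilon\lambda)\,du+a\,d\tilde N .$$
By Theorem 3(b), the drift part is bounded in $L^2$, and $\mathbb EV_T\to\mathbb EV$ uniformly on $[0,S]$. The martingale isometry then gives
$$T\,\mathbb E\big(V_T(t+y/T)-V_T(t)\big)^2\longrightarrow|c|^2\,\mathbb EV(t)\,\|k_y\|_2^2 .$$
By (2), the corresponding limit for $V$ is $|c|^2\,\mathbb EV(t)\,y$. Here $\mathbb EV(t)>0$.

Since $\zeta$ is Lipschitz and integrable, $\int_0^\infty(\zeta(u+y)-\zeta(u))^2du=o(y)$ as $y\to0$. Also $\psi_1(0)=\varphi(0)$. Hence $\|k_y\|_2^2=\varphi(0)^2y+o(y)$.

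For a small fixed $y$, the two limits therefore differ. So the $L^2$ norms of the two increments differ by at least a constant times $T^{-1/2}$. By the triangle inequality, this difference is at most $2\,\mathcal W_2^\infty(V_T,V)$. ∎
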